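\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Fb}{\overline{F}}

\begin{document}

\title{Blackwell dominance in large samples for unbounded experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When is a large sample from a binary experiment $P$ more informative, in the sense of Blackwell, than a large sample from another experiment $Q$? For bounded likelihood ratios, Mu, Pomatto, Strack and Tamuz showed that the R\'enyi divergences decide, and they asked whether and how this extends to infinite R\'enyi divergences. We prove that the optimal rate of converting samples of $P$ into samples of $Q$ is always the smaller of the R\'enyi ratio and a rate defined by tails alone. We determine exactly those $P$ for which the R\'enyi divergences suffice. For subexponential log-likelihood ratios we compute the rate in closed form. The missing invariants are then analogues of Dixmier traces, and together with the R\'enyi divergences they generate all additive divergences.
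\end{abstract}

\maketitle

\section{Introduction}

Let $P=(P_0,P_1)$ be an \emph{experiment}, that is, a pair of mutually absolutely continuous probability measures on a standard Borel space. It is nontrivial if $P_0\neq P_1$, and bounded if $\log(dP_1/dP_0)$ is bounded. One says that $P$ dominates $Q$ in the sense of Blackwell (written $P\succeq Q$) if some Markov kernel maps $P_0$ to $Q_0$ and $P_1$ to $Q_1$. We put $P\otimes Q=(P_0\times Q_0,P_1\times Q_1)$ and write $P^n$ for the $n$-th tensor power, $P^0$ being trivial.

For $\theta\in\{0,1\}$, let $X_P^\theta$ be the log-likelihood ratio $\log(dP_\theta/dP_{1-\theta})$, viewed as a random variable under $P_\theta$. Thus $\E e^{-X_P^\theta}=1$, and tensor products correspond to independent sums. The R\'enyi divergences of $P$ are
$$R_t^\theta(P)=\frac1{t-1}\log\E e^{(t-1)X_P^\theta},\qquad t>0,\ t\neq1,$$
together with $R_1^\theta(P)=\E X_P^\theta$ and $R_\infty^\theta(P)=\operatorname{ess\,sup}X_P^\theta$. They are additive for $\otimes$ and monotone for $\succeq$. As a function of $t\in(0,\infty]$, the quantity $R_t^\theta(P)$ is nondecreasing, left continuous, and continuous on the set where it is finite, which contains $(0,1)$; see \cite{vEH}. The value $R_{1/2}(P)$ does not depend on $\theta$ and is positive for nontrivial $P$. Orders below $1/2$ are redundant, since $(1-t)R_t^1=tR^0_{1-t}$.

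Consider two properties of a pair of nontrivial experiments.
\begin{enumerate}[{\rm (i)}]
\item $P^n\succeq Q^n$ for all large $n$.
\item $R_t^\theta(P)\geq R_t^\theta(Q)$ for all $t$ and $\theta$.
\end{enumerate}
Additivity and monotonicity show that (i) implies (ii). Mu, Pomatto, Strack and Tamuz \cite{MPST} proved the converse for bounded experiments when all the inequalities in (ii) are strict. A quantitative form of their theorem concerns the \emph{dominance ratio} and the \emph{R\'enyi ratio},
$$P/Q=\sup\Big\{\frac mn:\ P^n\succeq Q^m\Big\},\qquad
\rho(P,Q)=\inf\frac{R_t^\theta(P)}{R_t^\theta(Q)},$$
where the infimum runs over all $\theta$ and $t\geq1/2$ with $R_t^\theta(P)<\infty$. The ratio $P/Q$ decides (i) except on the boundary: (i) holds if $P/Q>1$, while no $n\geq1$ satisfies $P^n\succeq Q^n$ if $P/Q<1$. One always has $P/Q\leq\rho(P,Q)$, and for bounded experiments it is shown in \cite{MPST} that
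\begin{equation}\label{formula}
P/Q=\rho(P,Q).
\end{equation}
It is also shown there that every additive divergence on bounded experiments is a mixture of R\'enyi divergences.

Boundedness already fails for a pair of Gaussian laws. Section J of the supplement to \cite{MPST} treats the case where only $Q$ is bounded and, under an extra hypothesis, the case where all R\'enyi divergences are finite. The extensions to more than two states in \cite{FFHT,Haapasalo} assume finite sample spaces or bounded likelihood ratios. The concluding section of \cite{MPST} asks whether and how the theorem generalizes to infinite R\'enyi divergences, where uniform large deviation estimates are lacking. In terms of the dominance ratio, the problem reads as follows.

\begin{quest}\label{question}
For which experiments does \eqref{formula} remain true, and what replaces it for the others?
\end{quest}

Our answer is expressed through the functions
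$$G_P^\theta(x)=\E\big(1-e^{x-X_P^\theta}\big)_+=\Prob(X_P^\theta-\xi>x),$$
where $\xi$ is an independent standard exponential variable (this representation comes from \cite{MPST}). By Blackwell's theorem \cite{Blackwell}, for either $\theta$, we have $P\succeq Q$ if and only if $G_P^\theta\geq G_Q^\theta$ on $\mathbb R$. For $M>0$ we have
\begin{equation}\label{G-tail}
(1-e^{-M})\,\Prob(X_P^\theta\geq x+M)\leq G_P^\theta(x)\leq\Prob(X_P^\theta>x).
\end{equation}
Write $P\succeq_\infty Q$ if $G_P^\theta(x)\geq G_Q^\theta(x)$ for both $\theta$ and all large $x$, and set
$$\tau(P,Q)=\sup\Big\{\frac mn:\ P^n\succeq_\infty Q^m\Big\}.$$
This involves only the far tails of sums with a fixed number of terms. No uniformity in $n$ is required.

\begin{thm}\label{general}
For all nontrivial experiments $P$ and $Q$,
$$P/Q=\min\{\rho(P,Q),\tau(P,Q)\}.$$
\end{thm}

Two kinds of tails lead to a closed formula. Throughout, $S_n$ denotes the sum of $n$ independent copies of the random variable $X$ under discussion.

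\begin{defi}
Let $\Ch(x)=\inf_{\lambda\geq0}\E e^{\lambda(X-x)}$ be the Chernoff bound of $X$.
\begin{enumerate}[{\rm (a)}]
\item We call $X$ \emph{tame} if $\Ch(x)=O(\Prob(S_N\geq x))$ as $x\to\infty$, for some $N$.
\item A law $F$ on $[0,\infty)$ with tail $\Fb(x)=F((x,\infty))>0$ is \emph{subexponential} if $\overline{F*F}(x)\sim2\Fb(x)$ as $x\to\infty$. We call $X$ subexponential if the law of $X_+$ is.
\end{enumerate}
\end{defi}

Variables that are bounded above are tame, and so are Gaussian variables (take $N=2$). A shifted gamma variable with shape $\alpha$ and rate $\gamma$ is tame as well, since $\Ch(x)\asymp x^\alpha e^{-\gamma x}$ and $\Prob(S_N\geq x)\asymp x^{N\alpha-1}e^{-\gamma x}$. This covers two exponential laws, or two centred Gaussian laws, although these experiments have infinite R\'enyi divergences. All regularly varying tails, including slowly varying ones, are subexponential \cite{FKZ}.

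\begin{thm}\label{explicit}
Let $P$ be nontrivial and suppose that each of $X_P^0$, $X_P^1$ is tame or subexponential. Let $\Theta$ be the set of $\theta$ for which $X_P^\theta$ is subexponential. Then, for every nontrivial $Q$,
$$P/Q=\min\Big\{\rho(P,Q),\ \inf_{\theta\in\Theta}\liminf_{x\to\infty}\frac{\Prob(X_P^\theta>x)}{\Prob(X_Q^\theta>x)}\Big\}.$$
\end{thm}

The next theorem gives the exact range of validity of \eqref{formula}.

\begin{thm}\label{range}
A nontrivial experiment $P$ satisfies \eqref{formula} for every nontrivial $Q$ if and only if each of $X_P^0$, $X_P^1$ is tame or has a slowly varying tail. If one of them is integrable but not tame, then there are experiments $Q$ with $P/Q=0$ and $\rho(P,Q)$ arbitrarily large.
\end{thm}

For example, if $P_0$ is Gaussian and $P_1$ is Cauchy, then $X_P^0$ is bounded above and $\Prob(X_P^1>x)\sim cx^{-1/2}$. So \eqref{formula} fails for some $Q$, and Theorem \ref{explicit} gives the correct value for all $Q$.

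Every tail can occur. Given a law $F$ on $[0,\infty)$ with unbounded support, let $P_1$ be proportional to the measure which equals $F$ on $(0,\infty)$ and the reflection of $e^{-x}F(dx)$ on $(-\infty,0)$, and let $P_0$ be the reflection of $P_1$. Both log-likelihood ratios of this experiment, denoted $P_F$, have tail $c\Fb$ on $(0,\infty)$. If $F$ has masses proportional to $e^{-(j!)^2}$ at the points $j!$, then at $x=j!/2$ we have $\Prob(S_N\geq x)=O(e^{-4x^2})$, whereas $\Ch(x)^2\geq\Prob(S_2\geq2x)\geq c'e^{-4x^2}$. Hence \eqref{formula} can fail even when all R\'enyi divergences of finite order are finite.

The second term in Theorem \ref{explicit} comes from new divergences. For a subexponential law $F$, let $\mathcal E_F^\theta$ be the class of experiments with $G_P^\theta=O(\Fb)$, and let $\mathcal E_F=\mathcal E_F^0\cap\mathcal E_F^1$. Given a Banach limit $\omega$ (a shift-invariant state on $\ell_\infty$), define the \emph{Dixmier divergence}
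$$D_\omega^\theta(P)=\omega\Big(\big\{G_P^\theta(k)/\Fb(k)\big\}_{k\geq0}\Big),\qquad P\in\mathcal E_F^\theta.$$
It vanishes on bounded experiments but not on $P_F$, so it is not a mixture of R\'enyi divergences.

\begin{thm}\label{classification}
Let $F$ be subexponential. The class $\mathcal E_F$ is closed under $\otimes$. A map $D:\mathcal E_F\to[0,\infty)$ is additive for $\otimes$ and monotone for $\succeq$ if and only if
$$D=\sum_{\theta=0,1}\Big(\int_{[1/2,1]}R_t^\theta\,dm_\theta(t)+c_\theta D^\theta_{\omega_\theta}\Big)$$
with constants $c_\theta\geq0$, Banach limits $\omega_\theta$, and positive measures $m_\theta$ for which the integrals are finite on $\mathcal E_F$.
\end{thm}

Theorems \ref{general} and \ref{range} answer Question \ref{question}. We do not decide (i) in the boundary case $P/Q=1$, which is not covered by the characterization in \cite{MPST} either. Nor do we claim a closed form for $\tau$ for arbitrary tails.

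The guiding idea is taken from the work of Aubrun, Sukochev and Zanin on catalysis \cite{ASZ}. They showed that traces of powers fail to govern catalysis in the weak trace class. A Dixmier trace \cite{Dixmier} is monotone and behaves well under tensor products, so it gives a further obstruction, and an operator built on lacunary blocks separates this obstruction from the traces of powers. Here R\'enyi divergences play the part of traces of powers, and bounded experiments that of finite rank operators.

Two results on the stochastic order are also close. Aubrun and Nechita \cite{AN} used lacunary measures to show that inequalities between Laplace transforms need not imply domination of convolution powers. Fritz, Mu and Tamuz \cite{FMT} showed that a normalized limit of the tail is monotone and additive on the laws for which this limit exists.

In Section \ref{section:tails} we obtain Theorem \ref{general} from the bounded case. Dixmier divergences are studied in Section \ref{section:dixmier} and used in Section \ref{section:subexp}, which contains the proof of Theorem \ref{classification}. Theorems \ref{explicit} and \ref{range} are proved in Sections \ref{section:tame} and \ref{section:lacunary}. A large deviation estimate needed for tame tails is postponed to Section \ref{section:cramer}.

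\section{Reduction to the tails}\label{section:tails}

We use the bounded case in the following form \cite[Theorem 1]{MPST}.

\begin{lem}\label{bounded}
Let $P,Q$ be bounded experiments with $R_t^\theta(P)>R_t^\theta(Q)$ for both $\theta$ and all $t\in[1/2,\infty]$. Then $P^n\succeq Q^n$ for all large $n$.
\end{lem}

In particular, every bounded experiment is dominated by a power of any nontrivial bounded experiment. To prove the next lemma, we degrade $P$ until its extreme observations are distributed exactly as those of $Q$. We then keep these observations and convert only the others.

\begin{lem}\label{gluing}
If $P,Q$ are nontrivial and $P\succeq_\infty Q$, then $P/Q\geq\min\{1,\rho(P,Q)\}$.
\end{lem}

\begin{proof}
We may assume that $\rho(P,Q)>0$. Fix a rational $\kappa=p/\ell>0$ with $(1+\kappa)\rho(P,Q)>1$. It suffices to prove that $P/Q\geq1/(1+\kappa)$.

\emph{Step 1: matching the tails.} Let $U=dP_1/dP_0$ and $V=dQ_1/dQ_0$, viewed under $P_0$ and $Q_0$. Every experiment is equivalent to the observation of its likelihood ratio, and we use this model. The function
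$$\varphi_P(s)=\E(U-s)_+=G_P^1(\log s)=1-s+sG_P^0(-\log s)$$
is convex, and $\varphi_P''$ is the law of $U$. It satisfies $\varphi_P(0)=1$, $\varphi_P'(0+)=-1$ and $\varphi_P(\infty)=0$. Put $f=\varphi_P-\varphi_Q$. Then $|f|\leq1$, and by hypothesis $f\geq0$ outside some interval $(1/A_0,A_0)$ with $A_0>1$.

For $A>A_0$, let $\varphi_A=\varphi_P$ on $[1/A,A]$. On each of the two remaining intervals, let $\varphi_A$ be the maximum of $\varphi_Q$ and a supporting line of $\varphi_P$ at the adjacent endpoint. Then $\varphi_A$ is convex and $\varphi_A\leq\varphi_P$. The supporting line at $A$ either has negative slope or vanishes identically. The one at $1/A$ either is less than $1$ at zero or equals $1-s$. So $\varphi_A=\varphi_Q$ near $0$ and near $\infty$. Therefore $\varphi_A$ corresponds to an experiment $P_A\preceq P$. The function $g_A=\varphi_A-\varphi_Q$ satisfies
\begin{equation}\label{gA}
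g_A=f\ \text{ on }[1/A,A],\qquad g_A\geq0\ \text{ elsewhere},
\end{equation}
and has compact support in $(1/T,T)$ for some $T=T(A)>A$.

Outside $[1/T,T]$, the likelihood ratios of $P_A$ and $Q$ have the same distribution in both states. Let $P_A'$ and $Q_A'$ be the bounded experiments obtained from $P_A$ and $Q$ by conditioning on the likelihood ratio lying in $[1/T,T]$. In state $\theta$, the two conditioning events have the same probability $w_\theta$, which tends to $1$ as $A\to\infty$. Finally, let $B_A\preceq P$ be the bounded experiment obtained by merging each of the events $\{U\geq A\}$ and $\{U\leq1/A\}$ into a single outcome.

\emph{Step 2: the R\'enyi inequalities.} We claim that, for large $A$ and both $\theta$,
\begin{equation}\label{margin}
\inf_{t\in[1/2,\infty]}\big(R_t^\theta(P_A')-R_t^\theta(Q_A')+\kappa R_t^\theta(B_A)\big)>0.
\end{equation}
Exchanging the states replaces $f(s)$ and $g_A(s)$ by $sf(1/s)$ and $sg_A(1/s)$, which preserves \eqref{gA}. So we take $\theta=1$ and omit it. By compactness and continuity in $t$, it is enough to show that the expression in \eqref{margin} has positive lower limit along any sequences $A_k\to\infty$ and $t_k\to t\in[1/2,\infty]$ with $t_k\neq1,\infty$.

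We have $R_{t'}(B_A)\to R_{t'}(P)$ for each finite $t'\neq1$. Monotonicity and left continuity in the order give $\liminf R_{t_k}(B_{A_k})\geq R_t(P)>0$. Put
$$\Delta=\liminf_k\big(R_{t_k}(P'_{A_k})-R_{t_k}(Q'_{A_k})\big).$$
By the choice of $\kappa$, any one of the following is sufficient:
\begin{enumerate}[{\rm (a)}]
\item $\Delta\geq0$;
\item $R_t(Q)<\infty$ and $\Delta\geq R_t(P)-R_t(Q)$;
\item $R_t(P)=\infty$ and $\Delta>-\infty$.
\end{enumerate}
Set
$$J_A(t)=\int_0^\infty g_A(s)s^{t-2}\,ds,\qquad J(t)=\int_0^\infty f(s)s^{t-2}\,ds\in(-\infty,\infty],$$
and $M_A(t)=\E[V^t;\,1/T\leq V\leq T]$. Two integrations by parts give
\begin{equation}\label{difference}
R_t(P_A')-R_t(Q_A')=\Psi\Big(t,\frac{tJ_A(t)}{M_A(t)}\Big),\qquad\Psi(t,y)=\frac{\log(1+(t-1)y)}{t-1}.
\end{equation}
With $\Psi(1,y)=y$, the function $\Psi$ is continuous, and increasing in $y$, on the set $\{1+(t-1)y>0\}$. Taylor's formula at $1$ shows that $\int_0^\infty(\varphi_P(s)-(1-s)_+)s^{t-2}\,ds$ equals $(\E U^t-1)/(t(t-1))$ for $t\neq1$, and $R_1(P)$ for $t=1$.

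Suppose that $t<\infty$. By \eqref{gA} and Fatou's lemma, $\liminf J_{A_k}(t_k)\geq J(t)$ and $\liminf M_{A_k}(t_k)\geq\E V^t>0$. If $J(t)\geq0$ or $\E V^t=\infty$, then \eqref{difference} gives (a). Otherwise it gives $\Delta\geq\Psi(t,tJ(t)/\E V^t)$. For $t\neq1$ we have $t(t-1)J(t)=\E U^t-\E V^t$, so this is (b). For $t=1$ it says that $\Delta\geq J(1)$, which is (b) if $R_1(P)<\infty$ and (c) otherwise.

Suppose that $t=\infty$. If $V$ is not bounded above, then for large $k$ we have $J_{A_k}(t_k)\geq-A_0^{t_k}$ and $M_{A_k}(t_k)\geq c(2A_0)^{t_k}$ with a fixed $c>0$. So \eqref{difference} gives (a). If $V$ is bounded above, then
$$R_{t_k}(Q'_{A_k})\leq R_\infty(Q)+\log(w_0/w_1)=R_\infty(Q)+o(1).$$
Since $\varphi_A''$ agrees with the law of $U$ on $(1/A,A)$, we also have $\liminf_A R_{t'}(P_A')\geq R_{t'}(P)$ for each $t'\in(1,\infty)$. This gives (b), and \eqref{margin} is proved.

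\emph{Step 3: the conversion.} Fix $A$ satisfying \eqref{margin} with $B_A$ nontrivial, and write $P',Q',B$ for $P_A',Q_A',B_A$. By Lemma \ref{bounded}, there is $j_0\geq1$ with $(P')^{\ell j}\otimes B^{pj}\succeq(Q')^{\ell j}$ for $j\geq j_0$, and there is $d$ with $B^d\succeq(Q')^{\ell j_0}$. Consequently
\begin{equation}\label{allk}
(P')^k\otimes B^{\lfloor\kappa k\rfloor+d}\succeq(Q')^k\qquad\text{for every }k\geq0.
\end{equation}
Take $n$ samples of $P_A$ and $\lfloor\kappa n\rfloor+d$ samples of $B$. Keep those samples of $P_A$ which fall outside $[1/T,T]$. Given their positions and values, the remaining $k$ samples are independent samples of $P'$. Use \eqref{allk} to replace them by $k$ samples of $Q'$. In both states, the output consists of $n$ independent samples of $Q$. Hence $P^{n+\lfloor\kappa n\rfloor+d}\succeq Q^n$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
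The inequality $P/Q\leq\min\{\rho,\tau\}$ is clear. If $P^n\succeq_\infty Q^m$ with $m\geq1$, then Lemma \ref{gluing} gives
\[P/Q\geq\frac mn\,(P^n/Q^m)\geq\min\Big\{\frac mn,\rho(P,Q)\Big\}.\qedhere\]
\end{proof}

It will be convenient to treat the two states separately. Let $\tau^\theta(P,Q)$ be the supremum of those $r\geq0$ such that, for each large $n$, the inequality $G^\theta_{P^n}\geq G^\theta_{Q^{\lfloor rn\rfloor}}$ holds near infinity. Since $G^\theta_{P^n}$ is nondecreasing in $n$, for integers $a\geq1$ and $b\geq0$ we have
\begin{equation}\label{blocks}
\tau^\theta(P,Q)\geq b/a\quad\text{if, for each large $k$,}\quad G^\theta_{P^{ak+1}}\geq G^\theta_{Q^{bk}}\ \text{ near infinity.}
\end{equation}
In particular $P/Q\leq\min\{\tau^0,\tau^1\}\leq\tau$, and Theorem \ref{general} yields
\begin{equation}\label{split}
P/Q=\min\{\rho(P,Q),\tau^0(P,Q),\tau^1(P,Q)\}.
\end{equation}

\section{Dixmier divergences}\label{section:dixmier}

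Fix a subexponential law $F$ and a state $\theta$, which we mostly omit from the notation. We use the standard facts that $\Fb(x+y)/\Fb(x)\to1$ as $x\to\infty$ for each real $y$, and that $F$ has no exponential moment \cite{FKZ}. For $P\in\mathcal E_F^\theta$, the function
$$u_P(x)=G_P(x)/\Fb(x)$$
is bounded on $\mathbb R$. Since $G_P$ is nonincreasing, for fixed $y\leq y'$ we have
\begin{equation}\label{monotone}
u_P(x-y)\leq u_P(x-y')+o(1),\qquad x\to\infty.
\end{equation}

The following product rule takes the place of the Fubini theorem for Dixmier traces in \cite{ASZ}. Its proof is the usual single big jump estimate for subexponential laws.

\begin{lem}\label{leibniz}
If $P,Q\in\mathcal E_F^\theta$, then $P\otimes Q\in\mathcal E_F^\theta$ and, as $x\to\infty$,
$$u_{P\otimes Q}(x)=\E u_P(x-X_Q)+\E u_Q(x-X_P)+o(1).$$
Consequently $u_{P^n}(x)=n\,\E u_P(x-X_{P^{n-1}})+o(1)$ for each $n\geq1$.
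\end{lem}

\begin{proof}
Let $X=X_P$ and $Y=X_Q$ be independent. By \eqref{G-tail}, both tails are at most $C\Fb$ for some $C$. For $x>2A>0$ we have
$$G_{P\otimes Q}(x)=\E[G_P(x-Y);Y\leq A]+\E[G_Q(x-X);X\leq A]+r_A(x),$$
where $0\leq r_A(x)\leq\Prob(X>A,\,Y>A,\,X+Y>x)$. Let $Z,Z'$ be independent with law $F$. Applying the tail bound to each variable in turn, we get
\begin{align*}
C^{-2}r_A(x)&\leq\Prob(Z>A,\,Z'>A,\,Z+Z'>x)\\
&=\overline{F*F}(x)-2\,\E[\Fb(x-Z);Z\leq A]=(2\Fb(A)+o(1))\Fb(x).
\end{align*}
On $\{Y\leq A\}$, the ratio $\Fb(x-Y)/\Fb(x)$ is bounded and tends to $1$. Hence
$$\E[G_P(x-Y);Y\leq A]/\Fb(x)=\E[u_P(x-Y);Y\leq A]+o(1),$$
and the second term is treated in the same way. Letting $A\to\infty$ proves the first formula. The second follows by induction and bounded convergence.
\end{proof}

\begin{cor}\label{additive}
Each $D_\omega$ is additive and monotone on $\mathcal E_F^\theta$. In particular, for nontrivial $P,Q\in\mathcal E_F^\theta$, we have $(P/Q)\,D_\omega(Q)\leq D_\omega(P)$.
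\end{cor}

\begin{proof}
Monotonicity follows from the positivity of $\omega$. Let $Y=X_Q$. By \eqref{monotone} and bounded convergence,
$$\E u_P(k-\lfloor Y\rfloor)-o(1)\leq\E u_P(k-Y)\leq\E u_P(k-\lceil Y\rceil)+o(1).$$
The outer expectations are norm convergent convex combinations of shifts of the sequence $\{u_P(k)\}$, so $\omega$ takes the value $D_\omega(P)$ on both. Additivity now follows from Lemma \ref{leibniz}.
\end{proof}

In the other direction, an inequality valid for all Banach limits gives a pointwise inequality after a bounded shift.

\begin{lem}\label{window}
Let $P,Q\in\mathcal E_F^\theta$ and $d\in\mathbb R$. If $D_\omega(P)>D_\omega(Q)+d$ for every $\omega$, then there is $M>0$ such that $u_P(x-M)\geq u_Q(x)+d$ for all large $x$. In particular,
\begin{equation}\label{sup}
\sup_\omega D_\omega(Q)=\limsup_{x\to\infty}u_Q(x)=\limsup_{x\to\infty}\frac{\Prob(X_Q>x)}{\Fb(x)}.
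\end{equation}
\end{lem}

\begin{proof}
If there is no such $M$, then for each integer $M\geq1$ we can find $x_M\geq2M$ with
$$u_P(x_M-M)<u_Q(x_M)+d,\qquad\Fb(x_M-M)\leq(1+1/M)\Fb(x_M).$$
Since $G_P$ and $G_Q$ are nonincreasing, $u_P(k)-u_Q(k)\leq d+O(1/M)$ for all integers $k\in[x_M-M,x_M]$. Any weak$^*$ cluster point of the averages over these windows is a Banach limit $\omega$ with $D_\omega(P)-D_\omega(Q)\leq d$, a contradiction. Taking $P$ trivial gives the first equality in \eqref{sup}. The second follows from \eqref{G-tail}.
\end{proof}

To explain the name, let $\Fb(x)=1/(x+1)$ for $x\geq0$. Then $P\in\mathcal E_F^\theta$ exactly when $T_P={\rm diag}(\{G_P(k)\}_{k\geq0})$ belongs to the weak trace class $\mathcal L_{1,\infty}$. If $\omega$ is a generalized limit composed with the logarithmic mean, then $D_\omega(P)$ is a Dixmier trace of $T_P$.

\section{The case of subexponential tails}\label{section:subexp}

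We now show that, for these tails, the Dixmier divergences are the only new obstruction.

\begin{lem}\label{heavy}
Let $P,Q\in\mathcal E_F^\theta$ be nontrivial, with $c=\liminf_{x\to\infty}u_P(x)>0$. Then
$$\tau^\theta(P,Q)\geq\min\Big\{\rho(P,Q),\ \inf_\omega\frac{D_\omega(P)}{D_\omega(Q)}\Big\}.$$
\end{lem}

\begin{proof}
Let $a,b$ be positive integers with $b/a$ less than the right-hand side. Put $P'=P^{a+1}$, $P''=P^{a+2}$ and $Q'=Q^b$, and denote their log-likelihood ratios by $X'$, $X''$ and $Y'$. By Corollary \ref{additive}, $D_\omega(P')\geq D_\omega(Q')+c$ for every $\omega$. Lemma \ref{window} provides $M,x_0>0$ such that
\begin{equation}\label{gap}
u_{P''}(x-M)\geq u_{P'}(x-M)\geq u_{Q'}(x)+c/2,\qquad x\geq x_0.
\end{equation}

We claim that $X''$ and $Y'$ can be coupled so that $\E(X''-Y')\in(0,\infty]$. If $\E X_P<\infty$, any coupling will do, because $b/a<\rho(P,Q)$. Suppose that $\E X_P=\infty$. By \eqref{gap}, for $x\geq x_0$,
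$$\Prob(Y'-\xi>x)=G_{Q'}(x)\leq G_{P'}(x-M)\leq\Prob(X'+M>x).$$
So there is a coupling in which $Y'-\xi\leq\max\{X'+M,x_0\}$. As $\E e^{-X'}=1$, the negative part of $X'-Y'$ is then integrable. Adding an independent copy of $X_P$ to $X'$ proves the claim.

Let $(\Sigma'',\Sigma')$ be the sum of $k-1$ independent copies of the pair $(X'',Y')$. By the law of large numbers, $p_k=\Prob(\Sigma''\geq\Sigma'+M)\to1$. Lemma \ref{leibniz} gives
$$u_{(P'')^k}(x)-u_{(Q')^k}(x)=k\,\E\big[u_{P''}(x-\Sigma'')-u_{Q'}(x-\Sigma')\big]+o(1).$$
By \eqref{monotone}, \eqref{gap} and Fatou's lemma, the lower limit of this expectation as $x\to\infty$ is at least $p_kc/2-(1-p_k)\sup u_{Q'}$. This is positive for large $k$. Hence $\tau^\theta(P,Q)\geq b/(a+2)$ by \eqref{blocks}. To finish, multiply $a$ and $b$ by a large integer.
\end{proof}

Orders just below $1$ see an Abel mean of the tail. For any experiment $P$, with $X=X_P^\theta$, put
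$$\psi_P(v)=\E(1-e^{-vX_+})=v\int_0^\infty e^{-vx}\,\Prob(X>x)\,dx,\qquad0<v<1.$$
By convexity, $0\leq\E(e^{vX_-}-1)\leq v\,\E(e^{X_-}-1)\leq v$. So $\E e^{-vX}$ lies between $1-\psi_P(v)$ and $1-\psi_P(v)+v$, and
\begin{equation}\label{abel}
\psi_P(v)-v\leq vR^\theta_{1-v}(P)\leq-\log(1-\psi_P(v)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{classification}]
Closure under $\otimes$ and the ``if'' part follow from Lemma \ref{leibniz} and Corollary \ref{additive}. For the converse we use the Hahn--Banach and Riesz theorems, as is done for bounded experiments in \cite{MPST}.

Let $\mathcal K$ consist of the following functions on the set of equivalence classes of $\mathcal E_F$: all $D_\omega^\theta/D_\omega^\theta(P_F)$, and all $R_t^\theta/R_t^\theta(P_F)$ with $t\in[1/2,1]$ and $R_t^\theta(P_F)<\infty$. We claim that $\mathcal K$ is compact for pointwise convergence. For each $\theta$, the functions of the first kind form a compact convex set $\mathcal K^\theta$, because the set of Banach limits is weak$^*$ compact and convex and $D_\omega^\theta(P_F)$ does not depend on $\omega$. If $F$ has finite mean, those of the second kind form two compact arcs.

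If $F$ has infinite mean, then $Z(v)=\sum_{k\geq0}e^{-vk}\Fb(k)\to\infty$ as $v\to0$. The nonnegative function $\Prob(X_P>x)-G_P(x)$ has integral $1$ over $\mathbb R$, so $\psi_P(v)/v=\sum_{k\geq0}e^{-vk}G_P(k)+O(1)$. By \eqref{abel},
$$\frac{R^\theta_{1-v}(P)}{Z(v)}=\sum_{k\geq0}\frac{e^{-vk}\Fb(k)}{Z(v)}\,u_P(k)+o(1),\qquad v\to0.$$
The weights in this sum add up to $1$, decrease in $k$, and tend to zero with $v$. So their weak$^*$ cluster points are Banach limits. Thus $\mathcal K$ is pointwise bounded, and the cluster points of $R_t^\theta/R_t^\theta(P_F)$ as $t\to1$ lie in $\mathcal K^\theta$. This proves the claim.

Each $P\in\mathcal E_F$ defines a continuous function $\widehat P$ on $\mathcal K$ by evaluation. Suppose that $\widehat P\geq\widehat Q$ and that $Q$ is nontrivial. The R\'enyi divergences of $P_F$ of order $t>1$ are infinite, so $\rho(P^k\otimes P_F,Q^k)\geq1$ for every $k$. Lemma \ref{heavy} and \eqref{split} give $(P^k\otimes P_F)/Q^k\geq1$. Hence $kD(P)+D(P_F)\geq kD(Q)$ for all $k$, and $D(P)\geq D(Q)$. For trivial $Q$ this holds because $D(Q)=0$.

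It follows that $\widehat P-\widehat Q\mapsto D(P)-D(Q)$ is a well defined positive additive map on a subgroup of $C(\mathcal K)$ containing $1=\widehat{P_F}$. It extends to the rational span, then by continuity to the closed linear span, and then to a positive functional on $C(\mathcal K)$. So $D(P)=\int_{\mathcal K}\widehat P\,d\sigma$ for a finite Radon measure $\sigma$. Since $\mathcal K^\theta$ is compact and convex, the part of $\sigma$ on it contributes a multiple of a single Dixmier divergence. The rest of $\sigma$ is carried by the continuous images of two intervals. Lifting it to these intervals and dividing by $R_t^\theta(P_F)$ gives the measures $m_\theta$.
\end{proof}

\section{The case of tame tails}\label{section:tame}

For tame variables we need a form of Cram\'er's lower bound in which the number of terms is fixed and the threshold tends to infinity. Its proof is given in Section \ref{section:cramer}.

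\begin{lem}\label{cramer}
Let $X$ be unbounded above with $\E e^{-X}=1$, and suppose that $\Ch(x)=O(\Prob(S_N\geq x))$. Put $\Lambda(\lambda)=\log\E e^{\lambda X}$ and $\gamma=\sup\{\lambda:\Lambda(\lambda)<\infty\}$. Then $\gamma>0$, and both $\Lambda(\lambda)$ and $\Lambda'(\lambda)$ tend to infinity as $\lambda\uparrow\gamma$. Moreover, for all integers $\ell\geq1$ and $k\geq144\ell^3$ there is $c>0$ such that
$$\Prob(S_{k(\ell+N)}\geq x)\geq c\,e^{k(\ell+1)\Lambda(\lambda)-\lambda x}$$
whenever $0<\lambda<\gamma$ and $x=k(\ell+1)\Lambda'(\lambda)$.
\end{lem}

\begin{cor}\label{light}
If $P,Q$ are nontrivial and $X_P^\theta$ is tame, then $\tau^\theta(P,Q)\geq\rho(P,Q)$.
\end{cor}

\begin{proof}
Put $X=X_P^\theta$ and $Y=X_Q^\theta$, and assume that $\rho=\rho(P,Q)>0$. If $X$ is bounded above, then so is $Y$. In that case each $G_{Q^m}$ vanishes near infinity and $\tau^\theta=\infty$.

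Otherwise, take $\ell,k,\lambda,x$ as in Lemma \ref{cramer} and let $b=\lfloor\rho\ell\rfloor$. Since $\log\E e^{\lambda Y}\leq\Lambda(\lambda)/\rho$, Markov's inequality gives $G_{Q^{bk}}(x)\leq e^{k\ell\Lambda(\lambda)-\lambda x}$. Therefore
$$G_{P^{k(\ell+N)+1}}(x)\geq G_P(0)\,\Prob(S_{k(\ell+N)}\geq x)\geq c\,G_P(0)\,e^{k\Lambda(\lambda)}\,G_{Q^{bk}}(x).$$
As $\lambda\uparrow\gamma$, the threshold $x$ runs through all large numbers and $e^{k\Lambda(\lambda)}\to\infty$. So \eqref{blocks} gives $\tau^\theta\geq\lfloor\rho\ell\rfloor/(\ell+N)$. Now let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
For $\theta\in\Theta$, let $F$ be the law of $(X_P^\theta)_+$, and let $r_\theta$ be the lower limit in the statement. By \eqref{G-tail}, $G_P^\theta\sim\Fb$, so $D_\omega^\theta(P)=1$ for all $\omega$. If $Q\notin\mathcal E_F^\theta$, then $r_\theta=0$. Also $P/Q=0$ in this case, because every power of $P$ lies in $\mathcal E_F^\theta$. If $Q\in\mathcal E_F^\theta$, then \eqref{sup} gives $r_\theta=\inf_\omega D_\omega^\theta(P)/D_\omega^\theta(Q)$. Hence $P/Q\leq r_\theta$ by Corollary \ref{additive}, and $\tau^\theta\geq\min\{\rho,r_\theta\}$ by Lemma \ref{heavy}. For $\theta\notin\Theta$ we have $\tau^\theta\geq\rho$ by Corollary \ref{light}. The theorem follows from \eqref{split}.
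\end{proof}

\section{Lacunary experiments: proof of Theorem \ref{range}}\label{section:lacunary}

We begin with sufficiency. By Theorem \ref{explicit}, we need only show that a state $\theta$ with slowly varying tail $\Fb(x)=\Prob(X_P^\theta>x)$ contributes a lower limit of at least $\rho=\rho(P,Q)$. Assume that $\rho>0$, fix $K>0$ and put $v=K/x$. As $x\to\infty$ we have $v=o(\Fb(x))$ and, by Karamata's theorem for Laplace transforms \cite[Section 1.7]{BGT}, $\psi_P(v)\sim\Fb(x)$. So \eqref{abel} gives
$$(1-e^{-K})\,\Prob(X_Q^\theta>x)\leq\psi_Q(v)\leq v+\rho^{-1}vR^\theta_{1-v}(P)=(\rho^{-1}+o(1))\Fb(x).$$
Letting $K\to\infty$ proves sufficiency.

For necessity, suppose by symmetry that $X=X_P^1$ is not tame and that its tail $\Fb$ is not slowly varying. We write $G$ for $G^1$. Given $y_j>0$ and $q_j>0$, $j\geq1$, with $q=\sum_jq_j<1$, define an experiment $Q$ on $\{0,1,2,\dots\}$ by
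$$Q_1(j)=q_j,\qquad Q_0(j)=q_je^{-y_j},\qquad j\geq1,$$
the remaining masses being placed at $0$. The variable $Y=X_Q^1$ equals $y_j$ on the outcome $j\geq1$, and lies in $[\log(1-q),0]$ on the outcome $0$. In particular,
\begin{equation}\label{state0}
R_t^0(Q)\leq-\log(1-q)\qquad\text{for all }t.
\end{equation}
Recall also that $R_t^\theta(P)\geq R_{1/2}(P)>0$ for $t\geq1/2$. We distinguish three cases. The first two also prove the last assertion of the theorem.

\emph{Case 1: $\E e^{\lambda_0X}<\infty$ for some $\lambda_0>0$.} As $X$ is not tame, there are $x_j>0$ with $G_{P^j}(x_j)<2^{-j^2}\Ch(x_j)$. For $\varepsilon\in(0,1)$ and an integer $L\geq1$, take
$$y_j=(x_j+1)/L,\qquad q_j=\varepsilon2^{-j}\Ch(x_j)^{1/L}.$$
By \eqref{G-tail}, for any $n$ and all large $j$,
$$G_{Q^L}(x_j)\geq q_j^L/2>G_{P^j}(x_j)\geq G_{P^n}(x_j).$$
So no power of $P$ dominates $Q^L$, and $P/Q=0$. On the other hand, for $\lambda>0$ we have $\Ch(x_j)e^{\lambda x_j}\leq\E e^{\lambda X}$, whence
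$$\E e^{\lambda Y}\leq1+\varepsilon(e^\lambda\E e^{\lambda X})^{1/L}\leq e^\varepsilon(e^\lambda\E e^{\lambda X})^{1/L}.$$
With $t'=\max\{t,1+\lambda_0\}$, this gives
$$R_t^1(Q)\leq R_{t'}^1(Q)\leq\varepsilon/\lambda_0+(1+R_{t'}^1(P))/L.$$
Together with \eqref{state0}, it shows that $\rho(P,Q)\to\infty$ as $\varepsilon\to0$ and $L\to\infty$.

\emph{Case 2: $\E X<\infty$, but $R_t^1(P)=\infty$ for all $t>1$.} Since $x\,\Prob(S_j>x)\to0$ as $x\to\infty$, there are $y_j\geq1$ with $G_{P^j}(y_j-1)\leq4^{-j}/y_j$. Take $q_j=\varepsilon2^{-j}/y_j$. Then $G_Q(y_j-1)\geq q_j/2>G_{P^j}(y_j-1)$ for large $j$, so $P/Q=0$. Also $R_t^1(Q)\leq\E Y\leq\varepsilon$ for $t\leq1$. By \eqref{state0}, $\rho(P,Q)\to\infty$ as $\varepsilon\to0$.

\emph{Case 3: $\E X=\infty$.} As in \cite{ASZ}, we exploit the fact that Abel means underestimate mass placed on lacunary scales. Put
$$h(x)=\E\min\{1,X_+/x\}=\frac1x\int_0^x\Fb(s)\,ds.$$
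Since $2h(x)\geq\Fb(x/2)+\Fb(x)$ and $\Fb$ is not slowly varying, there are $z_j\to\infty$ with $\Fb(z_j)/h(z_j)\to\beta<1$. For $\varepsilon\in(0,1/4)$, take
$$y_j=z_j/(1-2\varepsilon),\qquad q_j=h(y_j).$$
Then $q_j\geq(1-2\varepsilon)h(z_j)$ and $q_j\to0$. By concavity,
$$1-e^{-vX_+}\geq\min\{1,X_+/y_j\}\,(1-e^{-vy_j}),$$
so the functions $\eta_j(v)=q_j(1-e^{-vy_j})/\psi_P(v)$ are at most $1$ on $(0,1/2]$. Each of them tends to $0$ as $v\to0$, because $\psi_P(v)/v\to\infty$. Also $\eta_j\to0$ uniformly on compact subsets of $(0,1/2]$. Passing to a subsequence, we may therefore assume that $q<1$ and that the sets $\{\eta_j>\varepsilon2^{-j}\}$ are pairwise disjoint. Then
$$\psi_Q=\psi_P\sum_j\eta_j\leq(1+\varepsilon)\psi_P\qquad\text{on }(0,1/2].$$

Choose $v_0\in(0,1/2)$ such that $v\leq\varepsilon\psi_P(v)$ for $v\leq v_0$. Discarding finitely many indices, we make $q$ so small that $-\log(1-w)\leq(1+\varepsilon)w$ on $[0,q]$ and $(1+\varepsilon)q/v_0\leq R_{1/2}(P)$. Note that $\psi_Q\leq q$. For $v\leq v_0$, \eqref{abel} gives
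$$vR^1_{1-v}(Q)\leq(1+\varepsilon)^2\psi_P(v)\leq\frac{(1+\varepsilon)^2}{1-\varepsilon}\,vR^1_{1-v}(P).$$
The divergences $R_{1-v}^1(Q)$ with $v_0\leq v\leq1/2$, and all $R_t^0(Q)$, are at most $R_{1/2}(P)$, by \eqref{abel} and \eqref{state0}. Since $R_t^1(P)=\infty$ for $t\geq1$, we obtain
$$\rho(P,Q)\geq(1-\varepsilon)/(1+\varepsilon)^2.$$

Now suppose that $P^n\succeq Q^m$, and let $a_j=(1-\varepsilon)y_j$. Among $m$ samples of $Q_1$, the outcome $j$ occurs with probability $(m-o(1))q_j$. As $Y$ is bounded below, it follows that $G_{Q^m}(a_j)\geq(m-o(1))q_j$. If $S_n>a_j$, then either one summand exceeds $z_j$, or two summands exceed $\varepsilon y_j/n$. Since $\Fb(\varepsilon y_j/n)\leq nq_j/\varepsilon$, we get
$$G_{P^n}(a_j)\leq n\Fb(z_j)+O(q_j^2)\leq\Big(\frac{n\beta}{1-2\varepsilon}+o(1)\Big)q_j.$$
Thus $P/Q\leq\beta/(1-2\varepsilon)$. For small $\varepsilon$ this is less than $\rho(P,Q)$, which completes the proof of Theorem \ref{range}.

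\section{Proof of Lemma \ref{cramer}}\label{section:cramer}

Jensen's inequality and $\E e^{-X}=1$ give $\Lambda\geq0$ on $[0,\infty)$. Suppose that $\gamma<\infty$ and $\Lambda(\gamma)<\infty$. Then $\Ch(x)\geq e^{-\gamma x}$ for $x\geq0$, while $\Prob(S_N\geq x)=o(e^{-\gamma x})$, which contradicts the hypothesis. In particular $\gamma>0$. If $\gamma<\infty$, then $\Lambda(\lambda)\to\Lambda(\gamma)=\infty$. If $\gamma=\infty$, then $\Lambda(\lambda)/\lambda\to\infty$ because $X$ is unbounded above. In both cases, convexity gives $\Lambda'(\lambda)\to\infty$.

Let $I(x)=\sup_{\lambda\in\mathbb R}(\lambda x-\Lambda(\lambda))$. Since $e^{-I}\leq\Ch\leq1$, the hypothesis provides $c_0>0$ such that
\begin{equation}\label{tame}
\Prob(S_N\geq x)\geq c_0e^{-I(x)}\qquad\text{for all }x\in\mathbb R.
\end{equation}
We shall tilt $n=k\ell$ of the summands, and cancel their fluctuation with the other $kN$ summands by means of \eqref{tame}.

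Fix $\lambda\in(0,\gamma)$ and put $s=\Lambda'(\lambda)$, so that $I(s)=\lambda s-\Lambda(\lambda)$. Let $\widetilde\Prob$ be the probability under which each summand has its law multiplied by $e^{\lambda X-\Lambda(\lambda)}$. Under $\widetilde\Prob$, the variable $W=X-s$ is centred and has Cram\'er transform
$$\widetilde I(y)=I(s+y)-I(s)-\lambda y.$$
Put $\sigma_\pm=(\widetilde\E W_\pm^2)^{1/2}\in(0,\infty)$. We first show that
\begin{equation}\label{flat}
\widetilde I\leq2\quad\text{on }[-\sigma_-/2,\sigma_+/2].
\end{equation}
If $b>0$ and $\widetilde I(b)>2$, then convexity and Chernoff's inequality give $\widetilde\Prob(W\geq rb)\leq e^{-2r}$ for $r\geq1$. Hence
$$\sigma_+^2\leq b^2\Big(1+\int_1^\infty2re^{-2r}\,dr\Big)<4b^2,$$
that is, $b>\sigma_+/2$. The same argument applies to $-W$, and \eqref{flat} follows.

Next, let $H=S_n-ns$. We show that
\begin{equation}\label{central}
\widetilde\Prob(-k\sigma_+/2\leq H\leq k\sigma_-/2)\geq\frac1{18\ell^2}.
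\end{equation}
This statement is unchanged when $W$ is replaced by $-W$, so we may assume that $\sigma_-\leq\sigma_+$. Let $p=\widetilde\Prob(H\leq k\sigma_-/2)$. Minkowski's inequality gives $(\widetilde\E H_-^2)^{1/2}\leq n\sigma_-$. As $H$ is centred, the Cauchy--Schwarz inequality yields
$$(1-p)k\sigma_-/2\leq\widetilde\E H_+=\widetilde\E H_-\leq n\sigma_-\sqrt p.$$
So $1\leq(2\ell+1)\sqrt p$, and $p\geq1/(9\ell^2)$. The variance of $H$ is at most $2n\sigma_+^2$. By Chebyshev's inequality,
$$\widetilde\Prob(H<-k\sigma_+/2)\leq\frac{8\ell}{k}\leq\frac1{18\ell^2},$$
and \eqref{central} follows.

Finally, write $S_{n+kN}$ as $S_n$ plus $k$ independent copies of $S_N$. If each of these copies is at least $s-H/k$, then $S_{n+kN}\geq(n+k)s=x$. On the first $n$ summands, the density of $\Prob$ with respect to $\widetilde\Prob$ is $e^{-\lambda H-nI(s)}$. Using \eqref{tame}, and then \eqref{flat} and \eqref{central}, we obtain
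\begin{align*}
\Prob(S_{n+kN}\geq x)&\geq c_0^k\,\E e^{-kI(s-H/k)}
=c_0^k\,e^{-(n+k)I(s)}\,\widetilde\E e^{-k\widetilde I(-H/k)}\\
&\geq\frac{c_0^ke^{-2k}}{18\ell^2}\,e^{k(\ell+1)\Lambda(\lambda)-\lambda x}.
\end{align*}
The constant in front does not depend on $\lambda$, and the lemma is proved.

\end{document}
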